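\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Int}{\mathit{int}}
\newcommand{\Cl}{\mathit{cl}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\GKB}{\mathsf{GKB}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sR}{\mathsf{R}}

\title{Knowability, Confidence, and the Logic of Group Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In topological evidence models, a group believes what holds almost everywhere according to its pooled evidence, and knows what it both believes and has true evidence for. Pooling can defeat a justification, so these attitudes are not monotone in the group. Baltag, Gattinger, and Gomes \cite{BGG} axiomatized them for single agents together with the group of all agents, leaving open the language with arbitrary subgroups. We solve this problem. The direct generalization of their axioms is incomplete as soon as there are three agents. What it misses are consequences of \emph{confident belief}, a principle isolated by Bjorndahl and \"Ozg\"un \cite{BO} in their analysis of belief in terms of knowability. We express these consequences by two axiom schemes and obtain a sound and strongly complete system for every family of groups. Both schemes are needed exactly when the family contains three nested groups. We then add common knowledge and common belief among groups, and the sharing of evidence within subgroups, and prove completeness of the resulting logics with respect to finite models.
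\end{abstract}

\section{Introduction}

The knowledge of a group is traditionally obtained by adding up what its members know, so that a larger group always knows at least as much as a smaller one \cite{FHV}. This is appropriate when knowledge is infallible. If knowledge rests on a defeasible justification, however, a colleague may hold the very piece of evidence that defeats it. A group that pools its evidence can then know less than one of its members, and it is no longer clear what laws connect the knowledge of a group with that of its parts.

Topology makes the question precise. Baltag, Bezhanishvili, \"Ozg\"un, and Smets \cite{BBOS} represent evidence by open sets and justifications by dense open sets. The resulting notions of knowledge and belief satisfy Stalnaker's postulates \cite{Stal}, and were extended to several agents in \cite{BBF}. Baltag, Gattinger, and Gomes \cite{BGG}, whose work is closest to ours, apply the same definitions to the pooled evidence of a group $I$, obtaining operators $K_I$ and $B_I$. They axiomatize a decidable logic of group \emph{evidence} in which these operators are definable. For the language of knowledge and belief itself, they give a complete system on two levels: single agents, and the group of all agents. Its axiomatization for arbitrary subgroups is left open. Yet subgroups are unavoidable as soon as some agents communicate and others do not.

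Our solution starts from an idea of Bjorndahl and \"Ozg\"un \cite{BO}. Working with one agent, they separate what is known from what is \emph{knowable}, and trace the reading of belief as truth almost everywhere to two principles about knowability. \emph{Weak factivity} says that nothing believed is knowably false. \emph{Confident belief} says that the agent believes she is not on the boundary of what is knowable. Knowability is useful for groups because it \emph{is} monotone, and so can carry information from one group to another. We find that the two-level axioms use weak factivity to relate groups, but that confident belief has further consequences, which appear only across three levels. The simplest is
\begin{equation}\label{eq:def}
B_I(B_HK_J\phi\to\phi)\qquad(J\subseteq I\subseteq H).
\end{equation}
A group is sure that a larger group is right whenever the latter credits one of the former's subgroups with knowledge.

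We show that (\ref{eq:def}) is valid and does not follow from the two-level axioms, even when these are stated for all pairs of nested groups. We then identify everything that is missing. The completeness proof reconstructs knowability from knowledge and belief by splitting each world into copies, indexed by the chains of groups that regard it as typical. The same construction handles common knowledge and yields finite models.

Section \ref{sec:back} presents the semantics and the two-level axioms. Section \ref{sec:rev} introduces the new schemes and states the main results. Section \ref{sec:com} treats common knowledge and sharing, and Section \ref{sec:dis} concludes. The longer proofs are in Appendix \ref{app}. They assume only standard facts about canonical models and bounded morphisms \cite{BRV}.

\section{Knowledge, Knowability, and Belief in Groups}\label{sec:back}

Fix a finite set $\cA$ of agents and a nonempty family $\cG$ of nonempty subsets of $\cA$. A \textbf{group} is a member of $\cG$. The letters $G,H,I,J$ always range over groups, including when they index a conjunction. The main case is the \textbf{full family} of all nonempty subsets of $\cA$. The language $\cL$ is generated by
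$$\phi::=p\mid\lnot\phi\mid\phi\land\phi\mid K_I\phi\mid B_I\phi,$$
with $p$ drawn from a countable set of primitive propositions. We write $\hat K_I$ and $\hat B_I$ for the duals.

\subsection{Topological evidence models}

A \textbf{topological evidence model} is a tuple $\cX=(X,(\Pi_i,\cT_i)_{i\in\cA},v)$, where $X$ is a nonempty set, $\Pi_i$ is a partition of $X$, $\cT_i$ is a topology containing the cells of $\Pi_i$, and $v$ is a valuation. The cell $\Pi_i(x)$ is the infallible information of agent $i$ at $x$, and the open sets are her evidence. A group pools both. We set $\Pi_I(x)=\bigcap_{i\in I}\Pi_i(x)$, and let $\cT_I$ be the topology generated by $\bigcup_{i\in I}\cT_i$, with interior $\Int_I$ and closure $\Cl_I$. The cells $\Pi_I(x)$ are $\cT_I$-open.

In semantic arguments we use an auxiliary knowability operator $\Box_I$, with dual $\Diamond_I$. It is not part of $\cL$. Writing $\val\phi$ for the set of points where $\phi$ is true, the modal clauses are
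$$
\begin{array}{lcl}
x\models\Box_I\phi&\text{iff}&x\in\Int_I\val\phi\\
x\models B_I\phi&\text{iff}&\Pi_I(x)\subseteq\Cl_I\Int_I\val\phi\\
x\models K_I\phi&\text{iff}&x\models\Box_I\phi\land B_I\phi.
\end{array}
$$
The clauses for $\Box_I$ and $B_I$ are those of \cite{BO}, with $\Pi_I(x)$ as the epistemic range. The operator $K_I$ is the defeasible knowledge of \cite{BBOS,BGG}; the infallible knowledge of \cite{BO} would instead quantify over the whole cell.

For an example of defeat, let $X=\{x,y\}$ with trivial partitions, and let $v(p)=\{x\}$. Give agent $1$ the evidence $\{x\}$ and agent $2$ the evidence $\{y\}$. At $x$, agent $1$ knows $p$. The pooled topology is discrete, so the group $\{1,2\}$ does not even believe $p$.

The second and third formulas below are forms of weak factivity and confident belief, respectively.

\begin{lemma}\label{lem:sem}
For $J\subseteq I$, the following are valid:
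$$\text{(a) }K_J\phi\to\Box_I\phi,\qquad\text{(b) }\Box_I\phi\to\hat B_I\phi,\qquad\text{(c) }B_I(\phi\to\Box_I\Diamond_I\phi).$$
\end{lemma}

\begin{proof}
Part (a) holds because $\cT_J\subseteq\cT_I$. For (b), a point of $\Int_I\val\phi$ lies in its own cell and outside $\Cl_I\val{\lnot\phi}$. For (c), the formula $\phi\to\Box_I\Diamond_I\phi$ holds off the boundary of the closed set $\Cl_I\val\phi$. The complement of this boundary is open and dense.
\end{proof}

\subsection{The two-level system}

Let $\Base$ consist of classical propositional logic, $\mathsf{S4}$ for each $K_I$, distribution and necessitation for each $B_I$, and the schemes of Table \ref{tbl:base}. The first four schemes and the case $J=I$ of (SI) are Stalnaker's. The last three are the group principles of \cite{BGG}, stated here for arbitrary nested groups. We call the last one (GF) because it comes from weak factivity.

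\begin{table}[htp]
\centering
\begin{tabular}{lll}
\toprule
(D)&$B_I\phi\to\hat B_I\phi$&Consistency\\
(sNI)&$\lnot B_I\phi\to K_I\lnot B_I\phi$&Strong negative introspection\\
(KB)&$K_I\phi\to B_I\phi$&Knowledge implies belief\\
(FB)&$B_I\phi\to B_IK_I\phi$&Full belief\\
(SI)&$B_J\phi\to K_IB_J\phi$&Super-introspection\\
(WM)&$K_J\phi\land B_I\phi\to K_I\phi$&Weak monotonicity\\
(GF)&$\bigwedge_{G\subseteq I}K_G\phi_G\to\hat B_I\bigwedge_{G\subseteq I}\phi_G$&Group weak factivity\\
\bottomrule
\end{tabular}
\caption{Axiom schemes of $\Base$, for $J\subseteq I$}\label{tbl:base}
\end{table}

\begin{proposition}\label{pro:base}
$\Base$ is sound for topological evidence models.
\end{proposition}

\begin{proof}
The sets whose interior is dense in a given cell form a proper filter. Hence $B_I$ is normal and satisfies (D). It follows that $K_I$ is normal, and it is clearly factive and satisfies (KB). On a cell where $B_I\phi$ holds, $\val{K_I\phi}$ coincides with $\Int_I\val\phi$, which is open and dense there. This gives (FB) and $K_I\phi\to K_IK_I\phi$.

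A union of $\Pi_I$-cells is known by $I$ wherever it is true, which gives (sNI) and (SI). Lemma \ref{lem:sem}(a) gives (WM). It also shows that the antecedent of (GF) implies $\Box_I\bigwedge_{G\subseteq I}\phi_G$, so (GF) follows by Lemma \ref{lem:sem}(b).
\end{proof}

\section{The Two-Level System Revised}\label{sec:rev}

The proof above makes no use of Lemma \ref{lem:sem}(c). That formula has two knowability operators, and they can be weakened in opposite directions: the box passes to larger groups and the diamond to smaller ones. Put
$$P_I\psi:=\bigwedge_{J\subseteq I}\hat K_J\psi,$$
read as ``no subgroup of $I$ rules out $\psi$''. By Lemma \ref{lem:sem}(a), $\Diamond_I\psi$ implies $P_I\psi$. Lemma \ref{lem:sem}(c) therefore yields the validity of
\begin{equation}\label{eq:key}
B_I(\psi\to\Box_HP_I\psi)\qquad(I\subseteq H).
\end{equation}
This is not a formula of $\cL$. But knowability affects $\cL$ in two ways: it turns belief into knowledge, and it constrains belief through weak factivity. Each gives one of the \emph{group confidence} schemes in Table \ref{tbl:new}. Let $\GKB$ be $\Base$ together with both.

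\begin{table}[htp]
\centering
\begin{tabular}{ll}
\toprule
(GC1)&$B_I\big(\psi\land B_H\chi\to K_H(\chi\lor P_I\psi)\big)$\\[2pt]
(GC2)&$B_I\big(\psi\land\bigwedge_{G\subseteq H}K_G\phi_G\to\hat B_H(P_I\psi\land\bigwedge_{G\subseteq H}\phi_G)\big)$\\
\bottomrule
\end{tabular}
\caption{Additional axiom schemes of $\GKB$, for $I\subseteq H$}\label{tbl:new}
\end{table}

\begin{proposition}\label{pro:sound}
$\GKB$ is sound for topological evidence models and proves (\ref{eq:def}).
\end{proposition}

\begin{proof}
By (\ref{eq:key}), it suffices to check the implications under $B_I$ at points where $\psi\to\Box_HP_I\psi$ holds. At such a point, the antecedent in (GC1) makes $\chi\lor P_I\psi$ both knowable and believed by $H$, hence known. The antecedent in (GC2) makes $P_I\psi\land\bigwedge_{G\subseteq H}\phi_G$ knowable by $H$, and Lemma \ref{lem:sem}(b) applies.

For (\ref{eq:def}), take $\psi=\lnot\phi$ and every $\phi_G=\top$ in (GC2). This gives $B_I(\lnot\phi\to\hat B_H\hat K_J\lnot\phi)$, and we contrapose under $B_I$.
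\end{proof}

\subsection{Technical results}

Our main theorem says that nothing else is missing.

\begin{theorem}\label{thm:main}
For every family $\cG$, the system $\GKB$ is a sound and strongly complete axiomatization of $\cL$ with respect to topological evidence models. That is, a set of formulas is $\GKB$-consistent if and only if it is satisfied at a point of such a model.
\end{theorem}

We can also say exactly when the new schemes are needed.

\begin{theorem}\label{thm:three}
$\Base$ is complete if and only if $\cG$ contains no three groups $J\subsetneq I\subsetneq H$. If there are such groups, then $\Base+\mathrm{(GC1)}$ does not prove all instances of (\ref{eq:def}), and $\Base+\mathrm{(GC2)}$ does not prove all instances of $\mathrm{(GC1)}$.
\end{theorem}

When $\cG$ consists of the singletons and $\cA$, this recovers the completeness theorem of \cite{BGG}. For the full family, it shows that $\Base$ is complete for at most two agents and incomplete for three or more.

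The difficulty in Theorem \ref{thm:main} is to recover topologies from a canonical model that records only knowledge and belief. A natural attempt takes the least $I$-neighborhood of a world to be the set of worlds that every subgroup of $I$ considers possible. The worlds compatible with $I$'s beliefs, which we call \emph{$I$-typical}, then form a dense open set. Some of them, however, may be nowhere dense, and the semantics of $B_I$ would ignore them.

To prevent this, every move within the least neighborhood of a typical world should be reversible. This includes the moves required by larger groups. The new schemes supply reversible moves for one group at a time, and hence for any chain of groups, since the largest member of a chain takes care of the rest. They do not supply a single move for several incomparable groups. We therefore make a separate copy of a world for each chain of groups for which it is typical.

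\section{Common Knowledge and Shared Evidence}\label{sec:com}

Groups can also reason about one another. For each nonempty set $\Delta$ of modalities from $\{K_I,B_I:I\in\cG\}$, add an operator $C_\Delta$, and call the resulting language $\cL^C$. Identify a modality with the operation on sets given by its semantic clause. Then $\val{C_\Delta\phi}$ is the largest $Y\subseteq X$ such that
$$Y\subseteq\bigcap_{M\in\Delta}M(\val\phi\cap Y).$$
This is the fixed-point reading of common knowledge, studied topologically in \cite{vBS}. It covers common knowledge and common belief among individuals. It also covers common knowledge among groups, a defeasible counterpart of the common distributed knowledge of \cite{BS}.

Let $\GKB^C$ be $\GKB$, with its schemes ranging over $\cL^C$, together with the usual fixed-point axiom and induction rule (see \cite{HM}):
$$
C_\Delta\phi\to\bigwedge_{M\in\Delta}M(\phi\land C_\Delta\phi),
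\qquad
\frac{\theta\to\bigwedge_{M\in\Delta}M(\phi\land\theta)}{\theta\to C_\Delta\phi}.
$$

\begin{theorem}\label{thm:common}
A formula of $\cL^C$ is provable in $\GKB^C$ if and only if it is valid in all topological evidence models, if and only if it is valid in all finite ones. For fixed $\cA$, a satisfiable formula has a model of size at most exponential in its length. In particular, $\GKB^C$ is decidable.
\end{theorem}

\subsection{Sharing within a subgroup}

Now let $\cG$ be the full family. For $S\in\cG$, let $\cX^S$ result from $\cX$ by giving every member of $S$ the evidence $(\Pi_S,\cT_S)$. Let $[S]\phi$ hold at a point of $\cX$ when $\phi$ holds there in $\cX^S$. This is the sharing operation of \cite{BGG}, a topological version of the resolution operator of \cite{AW}.

Put $I^S=I\cup S$ if $I$ meets $S$, and $I^S=I$ otherwise. Let $\Delta^S$ result from $\Delta$ by replacing each index $I$ with $I^S$.

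\begin{corollary}
The extension of $\cL^C$ by the operators $[S]$ is decidable. It is soundly and completely axiomatized by $\GKB^C$, replacement of provable equivalents, and the following equivalences:
$$
\begin{array}{ll}
{[S]p}\leftrightarrow p&[S]K_I\phi\leftrightarrow K_{I^S}[S]\phi\\
{[S]\lnot\phi}\leftrightarrow\lnot[S]\phi&[S]B_I\phi\leftrightarrow B_{I^S}[S]\phi\\
{[S](\phi\land\psi)}\leftrightarrow[S]\phi\land[S]\psi\qquad&[S]C_\Delta\phi\leftrightarrow C_{\Delta^S}[S]\phi.
\end{array}
$$
\end{corollary}

\begin{proof}
The pooled evidence of $I$ in $\cX^S$ is that of $I^S$ in $\cX$, so the equivalences are valid. Applied to innermost sharing operators first, they reduce every formula effectively to a provably equivalent one in $\cL^C$. Now apply Theorem \ref{thm:common}.
\end{proof}

\section{Conclusion and Discussion}\label{sec:dis}

Although defeasible knowledge does not grow with the group, it is governed by finitely many schemes relating nested groups. These come from the monotonicity of evidence, together with the two principles by which Bjorndahl and \"Ozg\"un characterize belief. Weak factivity is already visible between a group and its members. Confident belief adds something only for a group that has both a proper subgroup and a proper supergroup, which explains why the two-level system could do without it.

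The proof also connects the two semantics for belief in \cite{BO}, one quantifying over almost all worlds and the other over all worlds in a chosen open \emph{doxastic range}. In the ordered models built below, each group has a dense doxastic range on which these agree. For common knowledge, we replace the sets of typical worlds by definable ranges, chosen from the largest groups downward.

We have not determined the exact complexity of these logics. It would also be interesting to axiomatize group knowledge over the weaker notions of belief in \cite{BO}, where weak factivity or confident belief is dropped.

\begin{thebibliography}{99}

\bibitem{AW}
{\AA}gotnes, T. and W\'ang, Y.~N. (2017) Resolving distributed knowledge. {\em Artificial Intelligence}, {\bf 252}, 1--21.

\bibitem{BBF}
Baltag, A., Bezhanishvili, N., and Fern\'andez Gonz\'alez, S. (2022) Topological evidence logics: multi-agent setting. {\em Proc. of TbiLLC 2019}, Springer.

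\bibitem{BBOS}
Baltag, A., Bezhanishvili, N., \"Ozg\"un, A., and Smets, S. (2016) Justified belief and the topology of evidence. {\em Proc. of WoLLIC 2016}, pp. 83--103, Springer.

\bibitem{BGG}
Baltag, A., Gattinger, M., and Gomes, D. (2025) Virtual group knowledge and group belief in topological evidence models (extended version). arXiv preprint.

\bibitem{BS}
Baltag, A. and Smets, S. (2020) Learning what others know. {\em Proc. of LPAR-23}, EasyChair.

\bibitem{vBS}
van Benthem, J. and Sarenac, D. (2004) The geometry of knowledge. {\em Aspects of Universal Logic}, Universit\'e de Neuch\^atel.

\bibitem{BO}
Bjorndahl, A. and \"Ozg\"un, A. (2016) Logic and topology for knowledge, knowability, and belief. arXiv preprint.

\bibitem{BRV}
Blackburn, P., de Rijke, M., and Venema, Y. (2001) {\em Modal Logic}. Cambridge University Press.

\bibitem{FHV}
Fagin, R., Halpern, J.~Y., and Vardi, M.~Y. (1992) What can machines know? On the properties of knowledge in distributed systems. {\em Journal of the ACM}, {\bf 39}, 328--376.

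\bibitem{GP}
Gargov, G. and Passy, S. (1990) A note on Boolean modal logic. {\em Mathematical Logic}, Plenum Press.

\bibitem{HM}
Halpern, J.~Y. and Moses, Y. (1992) A guide to completeness and complexity for modal logics of knowledge and belief. {\em Artificial Intelligence}, {\bf 54}, 319--379.

\bibitem{Stal}
Stalnaker, R. (2006) On logics of knowledge and belief. {\em Philosophical Studies}, {\bf 128}, 169--199.

\end{thebibliography}

\appendix

\section{Proofs}\label{app}

\subsection{Relational frames}

Consider frames $(W,(R_I,D_I)_{I\in\cG})$ in which $K_I$ and $B_I$ are the boxes of the relations $R_I$ and $D_I$. Write $x\sqsubseteq_Iy$ if $xR_Jy$ for every group $J\subseteq I$. Let $Z_I=\{x:xD_Ix\}$ be the set of \textbf{$I$-typical} worlds. We use the following conditions, for all $J\subseteq I\subseteq H$ and $x\in W$.
\begin{itemize}
\item[(F1)] $R_I$ is a preorder, $\emptyset\neq D_I(x)\subseteq R_I(x)$, and $R_I(y)=D_I(x)$ for all $y\in D_I(x)$.
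\item[(F2)] If $xR_Iy$, then $D_J(x)=D_J(y)$.
\item[(F3)] $R_I\subseteq R_J\cup D_I$.
\item[(F4)] Some $y\in D_I(x)$ satisfies $x\sqsubseteq_Iy$.
\item[(F5)] If $x\in Z_I$ and $y\in R_H(x)\setminus D_H(x)$, then $y\sqsubseteq_Ix$.
\item[(F6)] If $x\in Z_I$, then some $y\in D_H(x)$ satisfies $x\sqsubseteq_Hy$ and $y\sqsubseteq_Ix$.
\end{itemize}
By (F1) and (F2), we have $D_I(x)\subseteq Z_I$ for every $x$, and $R_I(x)=D_I(x)$ for $x\in Z_I$. Thus $Z_I$ is closed under $R_I$. By (F3),
\begin{equation}\label{eq:wm}
y\in R_H(x)\setminus D_H(x)\quad\text{implies}\quad x\sqsubseteq_Hy.
\end{equation}

\begin{lemma}\label{lem:frames}
A frame satisfying (F1)--(F4) validates $\Base$. If it also satisfies (F5), it validates (GC1). If it also satisfies (F6), it validates (GC2).
\end{lemma}

\begin{proof}
(F1) gives $\mathsf{S4}$, (D), (KB), and (FB). (F2) gives (sNI) and (SI), while (F3) gives (WM) and (F4) gives (GF).

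For the new schemes it suffices to check the implication under $B_I$ at $x\in Z_I$. If $\psi$ holds at $x$, then $P_I\psi$ holds at each $y\sqsubseteq_Ix$. Under (F5), every $R_H$-successor of $x$ thus either lies in $D_H(x)$ or satisfies $P_I\psi$, which gives (GC1). The world supplied by (F6) witnesses the consequent of (GC2).
\end{proof}

The canonical frame of one of our systems consists of its maximal consistent sets, with $xR_Iy$ iff $\{\phi:K_I\phi\in x\}\subseteq y$, and likewise for $D_I$ and $B_I$.

\begin{lemma}\label{lem:canon}
The canonical frame of $\Base$ satisfies (F1)--(F4). The canonical frames of $\GKB$ and $\GKB^C$ satisfy (F1)--(F6).
\end{lemma}

\begin{proof}
As usual, $R_I$ is a preorder, $D_I$ is serial, and $D_I\subseteq R_I$. If $xR_Iy$, then (SI) and (sNI) give $D_I(x)=D_I(y)$. For $y\in D_I(x)$, (FB) gives $R_I(y)\subseteq D_I(x)$, and conversely $D_I(x)=D_I(y)\subseteq R_I(y)$. This proves (F1).

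For (F2), let $xR_Iy$. By (SI), $D_J(y)\subseteq D_J(x)$. Choosing $z\in D_J(y)$, we get $D_J(x)=D_J(z)=D_J(y)$ from the previous paragraph.

For (F3), suppose $y\notin R_J(x)\cup D_I(x)$. Choose $\phi,\chi\notin y$ with $K_J\phi,B_I\chi\in x$. By (WM), $K_I(\phi\lor\chi)\in x$, so $y\notin R_I(x)$.

For (F4), and also for later use, put
$$\Gamma_I(x)=\{\chi:B_I\chi\in x\}\cup\bigcup_{G\subseteq I}\{\phi:K_G\phi\in x\}.$$
Any finite part of this set follows from a formula $\chi\land\bigwedge_{G\subseteq I}\phi_G$ with $B_I\chi\in x$ and each $K_G\phi_G\in x$. By (GF) and normality, $\hat B_I$ applied to this formula belongs to $x$. So $\Gamma_I(x)$ is consistent, and any maximal consistent extension witnesses (F4).

Now assume the new schemes and let $x\in Z_I$. Then $x$ contains the implications under $B_I$ in (GC1) and (GC2). Note that $y\sqsubseteq_Ix$ holds exactly when $P_I\psi\in y$ for all $\psi\in x$.

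For (F5), let $y\in R_H(x)\setminus D_H(x)$, and choose $\chi\notin y$ with $B_H\chi\in x$. For each $\psi\in x$ we have $K_H(\chi\lor P_I\psi)\in x$, whence $P_I\psi\in y$.

For (F6), consider $\Gamma_H(x)\cup\{P_I\psi:\psi\in x\}$. Since $P_I$ is monotone, any finite part follows from a formula $\chi\land P_I\psi\land\bigwedge_{G\subseteq H}\phi_G$ with $\psi$, $B_H\chi$, and each $K_G\phi_G$ in $x$. By (GC2), $\hat B_H$ applied to this formula belongs to $x$. The set is therefore consistent, and any maximal consistent extension is the required $y$.
\end{proof}

\subsection{From ordered models to topological models}

An \textbf{ordered model} is a nonempty set $N$ with a valuation and, for each group $I$, a preorder $\leq_I$ contained in an equivalence relation $\sim_I$. We require that ${\leq_I}\subseteq{\leq_J}$ and ${\sim_I}\subseteq{\sim_J}$ whenever $J\subseteq I$. Formulas are evaluated as before, with the $\sim_I$-classes as cells and the $\leq_I$-upsets as open sets.

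The evidence of a group in an ordered model may exceed the pooled evidence of its members. Such intermediate structures are standard for distributed knowledge \cite{FHV} and are also used in \cite{BGG}. In place of the usual unravelling we use a construction that preserves finiteness. It combines the copying of worlds, in the tradition of \cite{GP}, with additive secret sharing.

\begin{lemma}\label{lem:share}
For every ordered model $N$ there are a topological evidence model $\cX$ and a surjection $f:X\to N$ that preserves and reflects the truth of all formulas of $\cL$. If $N$ is finite, the same holds for $\cL^C$, and $|X|$ is bounded by a polynomial in $|N|$ depending only on $\cA$.
\end{lemma}

\begin{proof}
Identify the members of each group $G$ with the residues modulo $|G|$, separately for each $G$. A point of $X$ is a triple $(w,a,s)$, where $w\in N$, and $a$ and $s$ assign to each pair $(i,G)$ with $i\in G$ a world $a(i,G)\in N$ and a residue $s(i,G)$ modulo $|G|$. The sum $\sigma_G=\sum_{i\in G}s(i,G)$ selects a member of $G$, and we require that
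$$a(\sigma_G,G)=w\quad\text{for every group }G.$$
Put $f(w,a,s)=w$ and pull the valuation back along $f$. Constant choices of $a$ show that $f$ is onto, and the size bound is immediate.

For an agent $i$, let $(w,a,s)\leq^i(w',a',s')$ mean that, for all $G\ni i$,
$$s(i,G)=s'(i,G)\quad\text{and}\quad a(i,G)\leq_Ga'(i,G).$$
Define $\sim^i$ in the same way from the relations $\sim_G$. Let $\Pi_i$ consist of the $\sim^i$-classes and $\cT_i$ of the $\leq^i$-upsets. Since ${\leq^i}\subseteq{\sim^i}$, this is a topological evidence model. Its pooled cells are the classes of ${\sim^I}=\bigcap_{i\in I}{\sim^i}$, and its pooled open sets are the upsets of ${\leq^I}=\bigcap_{i\in I}{\leq^i}$.

We show that $f$ is a bounded morphism from $\leq^I$ to $\leq_I$. If $(w,a,s)\leq^I(w',a',s')$, both points select the same $j\in I$. Hence $w=a(j,I)\leq_Ia'(j,I)=w'$.

Conversely, let $(w,a,s)\in X$ and $w\leq_Iw'$. Obtain $a'$ and $s'$ by making only the following changes.
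\begin{itemize}
\item For $G\subseteq I$, set $a'(\sigma_G,G)=w'$. Here $a(\sigma_G,G)=w\leq_Gw'$.
\item For $G\not\subseteq I$, choose $j\in G\setminus I$. Set $a'(j,G)=w'$, and choose $s'(j,G)$ so that $G$ now selects $j$. This changes no entry belonging to a member of $I$.
\end{itemize}
Then $(w',a',s')\in X$ and $(w,a,s)\leq^I(w',a',s')$. The same argument applies to $\sim^I$ and $\sim_I$.

Thus $f^{-1}$ commutes with the boxes of both relations, and hence with $B_I$ and $K_I$. In finite models, $C_\Delta$ is computed by iterating its defining operation finitely often from the whole space, and $f^{-1}$ commutes with each step.
\end{proof}

\subsection{Completeness of $\GKB$}

Let $W$ be the canonical frame of one of our systems, and assume it satisfies (F1)--(F6). Call a set $\Sigma$ of formulas of that system \textbf{adequate} if:
\begin{itemize}
\item it is closed under subformulas;
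\item $K_I\phi\in\Sigma$ implies $B_I\phi\in\Sigma$;
\item $C_\Delta\phi\in\Sigma$ implies $M(\phi\land C_\Delta\phi)\in\Sigma$ for all $M\in\Delta$.
\end{itemize}
Fix such a set and call $\bar x=x\cap\Sigma$ the \textbf{trace} of $x\in W$. For traces $t,u$, write $t\equiv_Hu$ if they contain the same formulas $B_J\phi$ with $J\subseteq H$. Write $t\preceq_Hu$ if, in addition, every formula $K_J\phi\in t$ with $J\subseteq H$ belongs to $u$. By (F2) and transitivity,
\begin{equation}\label{eq:trace}
xR_Hy\ \text{ implies }\ \bar x\equiv_H\bar y,\qquad x\sqsubseteq_Hy\ \text{ implies }\ \bar x\preceq_H\bar y.
\end{equation}

A \textbf{chain} is a possibly empty set $c\subseteq\cG$ linearly ordered by inclusion. Put $Z_c=\bigcap_{I\in c}Z_I$, with $Z_\emptyset=W$, and put $c_H=\{I\in c:I\subseteq H\}$. Define
$$N=\{(\bar x,c):c\text{ is a chain and }x\in Z_c\}.$$
Let $p$ be true at $(t,c)$ iff $p\in t$. Let $(t,c)\sim_H(u,d)$ iff $t\equiv_Hu$, and let $(t,c)\leq_H(u,d)$ iff
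\begin{enumerate}
\item[(i)] $t\preceq_Hu$;
\item[(ii)] $d_H=c_H$ or $d_H=c_H\cup\{H\}$;
\item[(iii)] $u\preceq_It$ for every $I\in c_H$.
\end{enumerate}

This is an ordered model. The relation $\leq_H$ is reflexive and contained in $\sim_H$. Conditions (i) and (ii) are transitive, and (iii) composes because (ii) ensures $c_H\subseteq d_H$. If $I\subsetneq H$, then (ii) gives $d_I=c_I$, while (i) and (iii) pass from $H$ to $I$. So ${\leq_H}\subseteq{\leq_I}$, and clearly ${\sim_H}\subseteq{\sim_I}$.

For $n\in N$, define the doxastic range and the set of epistemic alternatives by
$$\sD_H(n)=\{(u,d)\in N:(u,d)\sim_Hn,\ H\in d\},\qquad\sR_H(n)=\{m:n\leq_Hm\}\cup\sD_H(n).$$

\begin{lemma}\label{lem:step}
Let $n=(t,c)\in N$, and let $x\in W$ have trace $t$.
\begin{enumerate}
\item[(a)] If $y\in D_H(x)$, then $(\bar y,\{H\})\in\sD_H(n)$.
\item[(b)] If $x\in Z_{c_H}$ and $y\in R_H(x)\setminus D_H(x)$, then $(\bar y,c_H)\in N$ and $n\leq_H(\bar y,c_H)$.
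\item[(c)] There is $m\in\sD_H(n)$ with $n\leq_Hm$.
\item[(d)] If $H\in c$ and $n\leq_Hm$, then $m\in\sD_H(n)$ and $m\leq_Hn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $y\in Z_H$, and $t\equiv_H\bar y$ by (\ref{eq:trace}).

(b) By (\ref{eq:wm}), $x\sqsubseteq_Hy$. This gives (i), and it gives $y\in Z_{c_H}$ because each $Z_I$ is closed under $R_I$. Condition (ii) is immediate, and (iii) follows from (F5) and (\ref{eq:trace}).

(c) Choose $x'\in Z_c$ with trace $t$. If $c_H$ is empty, apply (F4) to $x'$ and $H$. Otherwise apply (F6) to $x'$, the largest member of $c_H$, and $H$. In either case we obtain $y\in D_H(x')$ with $x'\sqsubseteq_Hy$ and with $y\sqsubseteq_Ix'$ for all $I\in c_H$. Then $y\in Z_{c_H\cup\{H\}}$, and $m=(\bar y,c_H\cup\{H\})$ is as required.

(d) Write $m=(u,d)$. By (ii), $d_H=c_H$, so $H\in d$ and $m\in\sD_H(n)$. Condition (iii) with $I=H$ gives $u\preceq_Ht$. Condition (i) gives $t\preceq_Iu$ for every $I\in d_H$. Thus $m\leq_Hn$.
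\end{proof}

\begin{lemma}\label{lem:box}
In $N$, the operations $B_H$ and $K_H$ are the boxes of $\sD_H$ and $\sR_H$, respectively. Moreover, if $M$ is either modality, $M\theta\in t$, and $(u,d)$ is a successor of $(t,c)$ under the corresponding relation, then $\theta\in u$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step}(c) and (d), $\sD_H(n)$ is open and dense in the cell of $n$. So any set containing it is believed at $n$. Conversely, suppose $Y$ is believed at $n$, and let $m\in\sD_H(n)$. By density there is $m'\geq_Hm$ whose upset lies in $Y$. By (d), $m'\leq_Hm$, so $m\in Y$. This proves the first claim for $B_H$, and the claim for $K_H$ follows from its definition.

Suppose $B_H\theta\in t$ and $(u,d)\in\sD_H(t,c)$. Then $B_H\theta\in u$, and $u$ is the trace of an $H$-typical world, so $\theta\in u$. Suppose instead that $K_H\theta\in t$. By (KB) and adequacy, $B_H\theta\in t$, which takes care of $\sD_H(t,c)$. The trace of any $\leq_H$-successor contains $K_H\theta$, and hence $\theta$.
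\end{proof}

\begin{lemma}[Truth Lemma]\label{lem:truth}
For $\phi\in\Sigma\cap\cL$ and $(t,c)\in N$, we have $(t,c)\models\phi$ iff $\phi\in t$.
\end{lemma}

\begin{proof}
We use induction on formulas; only the modal cases need comment. If $B_H\phi$ or $K_H\phi$ belongs to $t$, it is true at $(t,c)$ by Lemma \ref{lem:box} and the induction hypothesis.

For the converse, choose $x\in Z_c$ with trace $t$. If $B_H\phi\notin t$, some $y\in D_H(x)$ omits $\phi$, and Lemma \ref{lem:step}(a) gives a point of $\sD_H(t,c)$ where $\phi$ fails. If $K_H\phi\notin t$, some $y\in R_H(x)$ omits $\phi$. Part (a) or part (b) of that lemma, according as $y\in D_H(x)$ or not, gives a point of $\sR_H(t,c)$ where $\phi$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Soundness is Proposition \ref{pro:sound}. For completeness, extend a consistent set to a world $x$ of the canonical frame of $\GKB$, and take $\Sigma=\cL$. By Lemmas \ref{lem:canon} and \ref{lem:truth}, the set is satisfied at $(x,\emptyset)\in N$. By Lemma \ref{lem:share}, it is satisfied in a topological evidence model.
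\end{proof}

\subsection{The need for the new schemes}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose first that there are no three nested groups. We show that (F1)--(F4) imply (F5) and (F6), so that the preceding completeness proof applies to $\Base$. Let $I\subseteq H$ and $x\in Z_I$. If $I=H$, then (F5) is vacuous and $y=x$ witnesses (F6). Otherwise $I$ has no proper subgroup, so $\sqsubseteq_I$ is $R_I$. Any $y$ with $x\sqsubseteq_Hy$ lies in $R_I(x)=D_I(x)$, and so $yR_Ix$ by (F1). Now (F5) follows from (\ref{eq:wm}) and (F6) from (F4).

Next fix $J\subsetneq I\subsetneq H$. We give two frames and apply Lemma \ref{lem:frames}. In both, $D_G(x)$ is independent of $x$, so (F2) holds, and (F1) is immediate from the definitions.

\emph{First frame.} Let $W=\{0,1\}$ and $R_I=D_I=W\times W$. For $G\neq I$, let $R_G$ be the usual order and $D_G(x)=\{1\}$. The only pair that ever lies in $R_G\setminus D_G$ is $(0,0)$, which gives (F3) and (F5). The world $1$ always witnesses (F4). So the frame validates $\Base+\mathrm{(GC1)}$.

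Make $p$ true only at $1$. Then $B_HK_Jp\land\lnot p$ holds at $0\in D_I(0)$, refuting (\ref{eq:def}). As (\ref{eq:def}) is valid in topological evidence models, $\Base$ is incomplete.

\emph{Second frame.} Let $W=\{0,1\}^2$, with relations as follows.
$$
\begin{array}{lll}
\text{group}&(a,b)\,R_G\,(a',b')\text{ iff}&(a,b)\,D_G\,(a',b')\text{ iff}\\ \hline
G\not\supseteq I&a\leq a'&a'=1\\
G=I&\text{always}&\text{always}\\
G\supsetneq I&b'=1,\text{ or }b=0\text{ and }a\leq a'\quad&b'=1
\end{array}
$$
For (F3), a group in the first row has the same relations as its subgroups, and in the second row $R_G=D_G$. In the third row, a pair in $R_G\setminus D_G$ has $b=b'=0$ and $a\leq a'$, so it belongs to every $R_{G'}$. The world $(1,1)$ always witnesses (F4).

For (F6), let $I'\subseteq H'$ and $x=(a,b)\in Z_{I'}$, and take $y=(a,1)$. Then $xR_Gy$ for all $G$. If $H'\supseteq I$, then $y\in D_{H'}(x)$ directly. Otherwise $I'\not\supseteq I$, so $a=1$ and again $y\in D_{H'}(x)$. Finally, $yR_Gx$ holds for all $G$ in the first two rows. If some $G\subseteq I'$ is in the third row, then so is $I'$, whence $b=1$ and $y=x$. Thus $y\sqsubseteq_{I'}x$, and the frame validates $\Base+\mathrm{(GC2)}$.

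Make $p$ true where $a=0$ and $q$ true where $b=1$. At the $I$-typical world $(0,0)$, the formula $p\land B_Hq$ holds. Its $R_H$-successor $(1,0)$ satisfies neither $q$ nor $\hat K_Jp$. So (GC1) fails with $\psi=p$ and $\chi=q$.
\end{proof}

\subsection{Completeness with common knowledge}

Let $W$ now be the canonical frame of $\GKB^C$, and let $\Sigma$ be finite and adequate. A subset of $W$ is \textbf{definable} if it consists of the worlds containing some fixed formula. Definable sets are closed under Boolean operations and under the boxes of $R_I$ and $D_I$. We write $K_I$ also for the box of $R_I$. Since $\Sigma$ is finite, any set determined by a condition on traces is definable.

The induction rule applies only to definable sets, and $Z_I$ need not be one. We therefore approximate it. An \textbf{$I$-range} is a definable, $R_I$-closed set containing $Z_I$. The set $W$ is an $I$-range, and $I$-ranges are closed under finite intersections.

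\begin{lemma}\label{lem:range}
Let $A$ and $E$ be definable and let $c$ be a chain. If $A\cap Z_c\subseteq E$, then there are $I$-ranges $O_I$, for $I\in c$, such that $A\cap\bigcap_{I\in c}O_I\subseteq E$.
\end{lemma}

\begin{proof}
If $x\notin Z_I$, choose $\theta\notin x$ with $B_I\theta\in x$. The set defined by $K_I(B_I\theta\to\theta)$ is $R_I$-closed and omits $x$. It contains $Z_I$, because $Z_I$ is $R_I$-closed and each of its members contains $B_I\theta\to\theta$. So $Z_I$ is the intersection of all $I$-ranges. The claim now follows from compactness of the space of maximal consistent sets.
\end{proof}

\begin{lemma}\label{lem:truthC}
For every $\phi\in\Sigma$ and $(t,c)\in N$, we have $(t,c)\models\phi$ iff $\phi\in t$.
\end{lemma}

\begin{proof}
The induction is that of Lemma \ref{lem:truth}, with one new case. Let $C_\Delta\phi\in\Sigma$, and assume the result for $\phi$. Consider the set of points whose traces contain $C_\Delta\phi$. By the fixed-point axiom, adequacy, and Lemma \ref{lem:box}, the $\Delta$-successors of its members remain in it and satisfy $\phi$. So it is contained in $\val{C_\Delta\phi}$.

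For the converse, let $Y=\val{C_\Delta\phi}\subseteq N$. For each chain $c$, consider the definable sets
$$A_c=\{x\in W:(\bar x,c)\in Y\},\qquad A'_c=\{x\in A_c:\phi\in x\}.$$
The $\Delta$-successors of points of $Y$ lie in $Y$ and satisfy $\phi$. Lemma \ref{lem:step}(a),(b) and the induction hypothesis therefore give the following, for $x\in A_c$.
\begin{itemize}
\item[($\alpha$)] If $K_H$ or $B_H$ is in $\Delta$, then $D_H(x)\subseteq A'_{\{H\}}\cap Z_H$.
\item[($\beta$)] If $K_H\in\Delta$ and $x\in Z_{c_H}$, then $R_H(x)\setminus D_H(x)\subseteq A'_{c_H}$.
\end{itemize}

We choose an $I$-range $O_I$ for each group, writing $O_c=\bigcap_{I\in c}O_I$ and $O_\emptyset=W$. Start with every $O_I=W$. Go through the groups $H$ with $K_H\in\Delta$ in order of nonincreasing size, and do two things for each.

First, for every chain $c\ni H$, ($\alpha$) gives $A_c\cap Z_H\subseteq K_HA'_{\{H\}}$, since $R_H$ and $D_H$ agree at $H$-typical worlds. Using Lemma \ref{lem:range}, shrink $O_H$ until
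\begin{equation}\label{eq:one}
A_c\cap O_H\subseteq K_HA'_{\{H\}}\qquad\text{for all }c\ni H.
\end{equation}
Second, for every chain $c\not\ni H$, ($\alpha$) and ($\beta$) show that $A_c\cap Z_{c_H}$ is contained in the definable set on the right of (\ref{eq:two}). Using Lemma \ref{lem:range} again, shrink the ranges of proper subgroups of $H$ until
\begin{equation}\label{eq:two}
A_c\cap O_{c_H}\subseteq K_H\big(A'_{c_H}\cup(A'_{\{H\}}\cap O_H)\big)\qquad\text{for all }c\not\ni H.
\end{equation}
Later stages never change $O_H$, and can only shrink the left sides of these inclusions. So all of them hold at the end.

Let $\theta$ define $\Theta=\bigcup_c(A_c\cap O_c)$. Take $x\in A_c\cap O_c$ and $M\in\Delta$, say with index $H$, and let $y$ be an $M$-successor of $x$ in $W$. We claim that $y\in A'_d\cap O_d$ for some chain $d$.

If $y\in D_H(x)$, then ($\alpha$) gives this with $d=\{H\}$. Otherwise $M=K_H$, and $x\sqsubseteq_Hy$ by (\ref{eq:wm}). Since each $O_I$ is $R_I$-closed, $y\in O_{c_H}$. If $H\in c$, then (\ref{eq:one}) gives the claim with $d=\{H\}$. If $H\notin c$, then (\ref{eq:two}) gives it with $d=c_H$ or $d=\{H\}$.

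Hence $\theta\to\bigwedge_{M\in\Delta}M(\phi\land\theta)$ belongs to every maximal consistent set, and so is a theorem. By the induction rule, so is $\theta\to C_\Delta\phi$. Finally, let $(t,c)\in Y$, and choose $x\in Z_c$ with trace $t$. Then $x\in A_c\cap O_c\subseteq\Theta$, so $C_\Delta\phi\in t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:common}]
The proofs of Propositions \ref{pro:base} and \ref{pro:sound} apply to arbitrary formulas. The new axiom and rule are sound by the definition of $C_\Delta$.

Let $\phi$ be consistent, and choose $x\in W$ containing it. For fixed $\cA$, the least adequate set $\Sigma\ni\phi$ has size linear in the length of $\phi$. The model $N$ has at most $2^{|\Sigma|}$ points for each chain, and satisfies $\phi$ at $(\bar x,\emptyset)$ by Lemma \ref{lem:truthC}. Lemma \ref{lem:share} turns it into a topological evidence model of at most exponential size. This proves completeness with respect to finite models. The size bound is computable, so validity is decidable.
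\end{proof}

\end{document}
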